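# Commuting charges of the angular Calogero–Moser model: no hierarchy in type B, integrability in rank four

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dunkl suspected that invariant spherical harmonics have no good orthogonal basis because there are too few commuting self-adjoint operators. The same question is the open problem of Liouville charges for the angular Calogero–Moser model. We prove that in types B and D, for all couplings, any two commuting charges whose orders are small compared with the rank are algebraically dependent together with the Hamiltonian. Thus these models have no integrable hierarchy. In contrast, we prove that the models of types $B_4,D_4,F_4,H_4$ have complete commuting sets for all couplings.

## 1. The problem and the results

Let $W\subset O(N)$ be a finite reflection group, with Dunkl operators $D_1,\dots,D_N$ for arbitrary nonnegative multiplicities. Put $R_{ij}=x_iD_j-x_jD_i$. A **charge** is a $W$-invariant polynomial in the $R_{ij}$, restricted to $W$-invariant functions. Charges are differential operators, and they preserve each space of invariant harmonics.

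We use two results of Feigin and Hakobyan [FH].

- The charge $H=\sum_{i<j}R_{ij}^2$ commutes with all charges. Up to gauge and constants, it is the angular Calogero–Moser Hamiltonian on $S^{N-1}$.
- The principal symbols of charges are exactly the homogeneous $W$-invariant polynomials in $L_{ij}=x_iy_j-x_jy_i$, where the $y_i$ are momenta. A charge of order $r$ is a polynomial of degree $r$ in the $R_{ij}$.

A **complete set** consists of $N-1$ algebraically independent commuting charges, including $H$.

**Previous work.** Dunkl [D] constructed a non-orthogonal basis of $B_N$-invariant harmonics. He observed that $\sum R_{ij}^4$ and $\sum R_{ij}^6$ do not commute, and suspected "the lack of a sufficiently large set of commuting self-adjoint operators".

Since then, superintegrability [HKLN], the spectrum [FLP], and the structure of the Dunkl angular momentum algebra [FH, BFH] have been established. Complete sets exist for $\mathbb Z_2^N$, where permutation symmetry is dropped [DGVV]. They exist trivially for $N\le3$. The general existence question is stated as open in [FH, CL1, CL2]. I know of no earlier complete set for an irreducible group of rank above three with general couplings, and no earlier general obstruction.

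**Theorem A.** *Let $W=B_N$. If two commuting charges $P,Q$ have orders $r,s$ with $r+s\le N+1$, then $P,Q,H$ are algebraically dependent. The same holds for $W=D_N$ if $r,s<N/2$.*

So in an independent commuting set for $B_N$ containing $H$, at most one other member has order at most $(N+1)/2$. In particular there is no hierarchy whose $k$-th member has order bounded independently of $N$, as there is for the Calogero–Moser system in $\mathbb R^N$.

**Theorem B.** *For $W=B_4,D_4,F_4,H_4$ there is a complete set $H,P,Q$ of self-adjoint charges. The orders of $P,Q$ can be taken to be $6,6$ in the first three cases and $6,12$ for $H_4$.*

For these groups, each space of invariant harmonics therefore has an orthogonal basis of joint eigenfunctions of a complete set.

Theorem A does not exclude complete sets of high order for a fixed $N\ge5$. Theorem B shows that its restriction on orders cannot simply be deleted. Type A, and Dunkl's question about product formulas for norms, are not settled here.

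Theorem A comes from a statement about infinitely many particles. Let $\mathfrak g_k$ be the space of complex forms of degree $k$ in $v=(x,y)$. Give $\mathfrak g=\mathfrak g_2\oplus\mathfrak g_4\oplus\cdots$ the bracket $\{\xi,\eta\}=\xi_x\eta_y-\xi_y\eta_x$. Write $\rho(\xi)$ for $\xi$ regarded as a generator of the symmetric algebra $S(\mathfrak g)$. It stands for the power sum $\sum_i\xi(x_i,y_i)$. The Poisson bracket on $S(\mathfrak g)$ is
$$[\rho(\xi),\rho(\eta)]=\rho\{\xi,\eta\}.$$
The subalgebra $\mathfrak g_2$ generates the natural action of $SL_2$. Its Casimir $C=\rho(x^2)\rho(y^2)-\rho(xy)^2$ corresponds to the symbol of $H$.

**Theorem C.** *If $F,G$ are $SL_2$-invariant elements of the fraction field of $S(\mathfrak g)$ and $[F,G]=0$, then $F,G,C$ are algebraically dependent.*

The proof adds up to three test particles far from the origin. The resonance argument in §2.6 is in the spirit of Poincaré and of Kozlov and Treshchev [KT].

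## 2. Proof of Theorem C

Suppose that $F,G,C$ are algebraically independent. Let $K_0$ be the fraction field of $S(\mathfrak g)$ and $K$ its algebraic closure, to which $[\,,]$ extends.

We work with functions of $v$, or of $v_1,v_2,v_3$, with coefficients in $K$. Square brackets act on the coefficients. Curly brackets and the word "degree" refer to the $v$ variables. For a function $u(v)$, we write $u_i=u(v_i)$.

### 2.1. The leading form

For $U\in K$, put
$$dU=\sum_\xi\frac{\partial U}{\partial\rho(\xi)}\,\xi\in K\otimes\mathfrak g,$$
summed over monomials. Then $[U,V]=\Omega(dU,dV)$, where $\Omega(\xi,\eta)=\rho\{\xi,\eta\}$ is extended $K$-bilinearly.

On $K\otimes\mathfrak g_2$, the form $\Omega$ has rank two and kernel $K\,dC$. By invariance, $dF$ and $dG$ are $\Omega$-orthogonal to $\mathfrak g_2$. Since $dF,dG,dC$ are linearly independent, every nonzero combination of $dF,dG$ has degree at least four.

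Put $f=dF$, and assume $n:=\deg f\ge\deg dG$. Then $F,G$ involve only generators of degree at most $n$. Let $\lambda$ be any rational function of those generators, and put $g=dG-\lambda f$ and $e=\deg g$.

In the identity $\rho\{f,g\}=0$, generators of degree $n+e-2>n$ occur only through the bracket of the leading forms of $f$ and $g$. That bracket therefore vanishes. By Euler's identity, both leading forms are multiples of powers of one form $h$, which we take not to be a proper power. We can now choose $\lambda$ so that $e<n$. With $m=\deg h$,
$$f=\alpha h^a+\cdots,\qquad g=\beta h^b+\cdots,\qquad n=am>e=bm\ge4.$$
Normalize one coefficient of $h$ to be $1$. Then $h$ is defined over $K_0$ and is $SL_2$-covariant up to a scalar.

**Lemma 1.** *Either $h$ is a nondegenerate quadratic form, or $m>2$ and every root of $h$ has multiplicity less than $m/2$.*

*Proof.* Let $h^{(j)}$ be the product of the distinct linear factors of multiplicity $j$. Up to a scalar, it is defined over $K_0$ and is covariant. Scale it so that its coefficients are coprime elements of $S(\mathfrak g)$. It is then covariant up to a character of $SL_2$, hence exactly covariant.

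The element $-1\in SL_2$ acts trivially on $S(\mathfrak g)$, so $\deg h^{(j)}$ is even. A root of multiplicity $j\ge m/2$ thus forces $h$ to be the $j$-th power of a nondegenerate quadratic form. Then $j=1$. ∎

Let $\mathcal V$ be the $K$-span of the differentials of the coefficients of $h$.

**Lemma 2.** *Suppose that each element of $\mathcal V$ of degree greater than two has leading form proportional to a power of $h$. Then all elements of $\mathcal V$ have degree at most $m$. Hence $\mathcal V\cap(K\otimes\mathfrak g_2)$ has codimension at most one in $\mathcal V$, and codimension zero if $m=2$.*

*Proof.* Suppose the largest degree is $k=jm>2$. Fix general values of the generators of degree below $k$. Then $h$ becomes a nonconstant rational map on $\mathfrak g_k^*$ whose differential has kernel $(h^j)^\perp$.

The components of its general fibres are therefore affine hyperplanes $\rho(h^j)=\text{const}$. They form a one-parameter algebraic family, with exactly one member through a general point. Such a family is a linear pencil. So the forms $h^j$ sweep out a line in $\mathbb P(\mathfrak g_k)$. A general member of a pencil of binary forms has a simple root, so $j=1$. ∎

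Set
$$A=K[x,y,h^{-1}],\qquad M=A/K[h^{\pm1}],\qquad X=\{\,\cdot\,,h\}.$$
Here $M$ is a graded free $K[h^{\pm1}]$-module, and $X$ acts on it with degree $m-2$.

**Lemma 3.** *$X$ is injective on $M$. If $m>2$ and $\zeta\ne0$, then $X$ has no eigenvector in $M/(h-\zeta)M$.*

*Proof.* For $m=2$, take coordinates in which $h$ is a multiple of $xy$, and use $\{x^iy^j,xy\}=(i-j)x^iy^j$.

Let $m>2$. The curve $Z=\{h=\zeta\}$ is smooth, and it is irreducible because $h$ is not a proper power. We have $M/(h-\zeta)M=\mathcal O(Z)/K$. On $Z$,
$$du=(Xu)\,\omega,\qquad \omega=\frac{y\,dx-x\,dy}{m\zeta},$$
where $d$ now denotes the ordinary differential on the curve.

Let $z$ be a coordinate on $\mathbb P^1$ vanishing at a root of $h$ of multiplicity $j$. Above that root, $\omega$ behaves like $z^{-2j/m}dz$. By Lemma 1, $\omega$ is therefore regular on the smooth completion of $Z$.

A nonzero regular form on a complete curve is neither exact nor a constant multiple of some $du/u$. Hence $Xu=\mu u+\nu$, with $\mu,\nu\in K$, forces $u$ to be constant. This proves the second claim. The first follows, since a homogeneous element of $M$ is determined by its class modulo $h-1$. ∎

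### 2.2. Test particles

Consider *families* $\sum_{I\subset\{1,2,3\}}\epsilon_IU_I$, where $\epsilon_I=\prod_{i\in I}\epsilon_i$, $\epsilon_i^2=0$, and $U_I$ depends only on the $v_i$ with $i\in I$. The Poisson bracket $[\,,]+\sum_i\epsilon_i^{-1}\{\,,\}_i$ descends to families. Its $I$-component is
$$\sum_{J\sqcup J'=I}[U_J,V_{J'}]+\sum_i\ \sum_{J\cup J'=I,\ J\cap J'=\{i\}}\{U_J,V_{J'}\}_i.\tag{1}$$

The substitution $\rho(\xi)\mapsto\rho(\xi)+\sum_i\epsilon_i\xi(v_i)$ preserves brackets on generators. Taylor expansion therefore turns $F,G$ into commuting families, with $F_i=f_i$ and $G_i=g_i+\lambda f_i$.

Define the derivation $\mathcal L_FU=[U,F]+\sum_i\{U,F_i\}_i$, and define $\mathcal L_G$ likewise. They commute by the Jacobi identity. Put
$$\mathcal L_f=\mathcal L_F,\quad \mathcal L_g=\mathcal L_G-\lambda\mathcal L_F,\quad c=[\lambda,F],\quad \Phi=F_{12},\quad\Gamma=G_{12}-\lambda F_{12}.$$
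Then
$$(\mathcal L_g-c)\mathcal L_f=\mathcal L_f\mathcal L_g.\tag{2}$$
The vanishing of (1) for $I=\{1\}$ and $I=\{1,2\}$ gives
$$\mathcal L_ff=[f,F],\qquad\mathcal L_gf=cf+[g,F],\tag{3}$$
$$(\mathcal L_g-c)\Phi-\mathcal L_f\Gamma+[f_1,g_2]+[f_2,g_1]+[f_1,\lambda]f_2+[f_2,\lambda]f_1=0.\tag{4}$$

Write $f'=a\alpha h^{a-1}$ and $g'=b\beta h^{b-1}$. The leading parts of $\mathcal L_f,\mathcal L_g$ are
$$X_f=\sum_i f'_iX_i,\qquad X_g=\sum_i g'_iX_i,$$
of degrees $n-2$ and $e-2$.

Regard functions of $v_1,v_2$ as tensors over $K$, and put $\nabla(\sum c_\xi\xi)=\sum\xi\otimes dc_\xi$. Then $\Phi=\nabla f$ and $\Gamma=\nabla g+f\otimes d\lambda$. Both tensors are symmetric, being combinations of Hessians. Hence
$$\Phi\in(K\mathfrak g_{\le n})^{\otimes2},\qquad\Gamma\in(K\mathfrak g_{\le e}+Kf)^{\otimes2}.\tag{5}$$

### 2.3. The leading two-particle equation

Let $\mathcal R$ be the ring of series of homogeneous elements of $A$ in descending degree. It contains $\phi=(f/\alpha)^{1/a}=h+\cdots$. Put $\mathcal N=K((\phi^{-1}))$. By (3),
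$$\mathcal L_g\mathcal N_{\le l}\subset\mathcal N+\mathcal R_{\le l-n+e},\qquad \mathcal L_f\mathcal N_{\le l}\subset\mathcal R_{\le l}.\tag{6}$$

Let $\mathcal R^\circ$ be the completion of a graded complement to $K[h^{\pm1}]$ in $A$. Then $\mathcal R=\mathcal R^\circ\oplus\mathcal N$ as filtered spaces, and $\operatorname{gr}(\mathcal R/\mathcal N)=M$. Decompose
$$\Phi=\Phi^\circ+\Phi^{\rm mix}+\Phi^{\mathcal N}$$
according as zero, one or two tensor factors lie in $\mathcal N$. Do the same for $\Gamma$.

Let $\tau\ge2$ be the least integer for which the total degrees satisfy
$$\deg\Phi^\circ\le n+\tau,\qquad\deg\Gamma^\circ\le e+\tau.$$
Let $\bar\Phi,\bar\Gamma\in M\otimes M$ be the parts of exactly these degrees. If $\tau>2$, they are not both zero. By (5), their degrees in each separate variable are at most $n$ and $e$ respectively.

Modulo $\mathcal N$ in the first variable, the parts of $\Phi$ and $\Gamma$ of degrees $n$ and $e$ in $v_1$ are
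$$f'_1\nabla h\qquad\text{and}\qquad g'_1\nabla h.\tag{7}$$
Here $\nabla h$ is regarded in $M_m\otimes\mathcal V$. By the normalization of $h$, its second factors span $\mathcal V$.

If $\tau=2$, it follows that $\mathcal V\subset\mathcal N+\mathcal R_{\le2}$. Lemma 2 then applies, so all elements of $\mathcal V$ have degree at most $m<n$. Consequently
$$\deg\Phi^{\rm mix}<2n+\tau-2,\qquad \deg\Gamma^{\rm mix}<n+e+\tau-2.\tag{8}$$
Indeed, (8) follows from (5) and (7) when $\tau=2$, and from (5) alone when $\tau>2$.

Project (4) to $(\mathcal R/\mathcal N)^{\otimes2}$ and take the part of degree $n+e+\tau-2$. The terms $\Phi^{\mathcal N},\Gamma^{\mathcal N}$ contribute nothing, nor do the last two terms of (4). The mixed terms have too small a degree, by (6) and (8). What remains is
$$X_g\bar\Phi-X_f\bar\Gamma+\Delta\Theta=0,\qquad\Delta=f'_1g'_2-f'_2g'_1,$$
where $\Theta=[h_1,h_2]$ if $\tau=2$, and $\Theta=0$ otherwise.

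Define $\theta_1,\theta_2\in(M\otimes M)[\Delta^{-1}]$ by
$$\bar\Phi=f'_1\theta_1+f'_2\theta_2,\qquad\bar\Gamma=g'_1\theta_1+g'_2\theta_2.\tag{9}$$
They have total degree $m+\tau$ and are exchanged by $v_1\leftrightarrow v_2$. The equation becomes
$$X_2\theta_1-X_1\theta_2+\Theta=0.\tag{10}$$

Since $\Delta$ is a unit times $h_1^{a-b}-h_2^{a-b}$, the $\theta_i$ have at most simple poles. These lie along $h_1=\zeta h_2$, with $\zeta$ a root of unity.

**Proposition 4.** *There are no such poles: $\theta_1,\theta_2\in M\otimes M$.*

### 2.4. Proposition 4 gives a contradiction

We have $\Delta\theta_1=g'_2\bar\Phi-f'_2\bar\Gamma$. The right side has degree at most $n$ in $v_1$. Multiplication by $\Delta$ raises the top $v_1$-degree by exactly $n-m$. Hence $\theta_1$ has degree at most $m$ in $v_1$. Likewise $\theta_2$ has degree at most $m$ in $v_2$.

The same bounds hold for $X_2\theta_1$ and $X_1\theta_2$, which have total degree $2m+\tau-2$. If $\tau>2$, they have no bidegree in common, so both vanish by (10). Lemma 3 then gives $\bar\Phi=\bar\Gamma=0$, which is impossible. Thus $\tau=2$.

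By (7) and (9), the component of $\theta_1$ of bidegree $(m,2)$ is the image of $\nabla h$.

Choose a basis $\xi_1,\xi_2,\xi_3$ of $K\otimes\mathfrak g_2$ with $\Omega(\xi_1,\xi_2)=1$ and $\xi_3=dC$. By Lemma 2,
$$\nabla h=\sum_{j=1}^3u^{(j)}\otimes\xi_j+u\otimes\psi$$
for some $u^{(j)},u\in M_m$ and $\psi\in\mathcal V$, with $u=0$ if $m=2$.

The one-particle component of $[F,\rho(\xi)]=0$, for $\xi\in\mathfrak g_2$, reads $[f,\rho(\xi)]=\{\xi,f\}$. Its leading part gives $[h,\rho(\xi)]=X\xi$ in $M_m$. Thus, in $E=M_m/Ku$,
$$X\xi_1=-u^{(2)},\qquad X\xi_2=u^{(1)},\qquad X\xi_3=0.$$

In $E\otimes E$ we have $\Theta=u^{(1)}\otimes u^{(2)}-u^{(2)}\otimes u^{(1)}$. The $(m,m)$-components of $X_2\theta_1$ and $X_1\theta_2$ are $-\Theta$ and $\Theta$. So (10) gives $\Theta=0$, and $X:K\otimes\mathfrak g_2\to E$ has rank at most one.

On the other hand, the image of $K\otimes\mathfrak g_2$ in $M$ has dimension three if $m>2$, and two if $m=2$. Since $X$ is injective on $M$, the rank is at least two in both cases. This is the desired contradiction.

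### 2.5. Proof of Proposition 4 for $m>2$

Let $r_i$ be the value of $(h_1-\zeta h_2)\theta_i$ at $(h_1,h_2)=(\zeta,1)$. It lies in $M/(h-\zeta)M\otimes M/(h-1)M$. Equations (9) and (10) give
$$\zeta^{a-1}r_1+r_2=0,\qquad X_2r_1=X_1r_2.$$
Thus $X_1r_1=-\zeta^{1-a}X_2r_1$. The finite-dimensional span of the first tensor factors of $r_1$ is therefore $X$-stable. By Lemma 3 it is zero. Hence $r_1=r_2=0$, and by homogeneity there is no pole. ∎

### 2.6. Proof of Proposition 4 for $m=2$

Here we need the third particle. Put $t=xy$, and give $x^iy^j$ the *weight* $i-j$. We now allow the components of a family to be series of homogeneous Laurent polynomials in descending total degree.

**Step 1: a normal form.** The map $\exp\operatorname{ad}(\epsilon_i\chi(v_i))$ preserves the bracket (1). It is defined on polynomial families when $\chi\in Kx^2$ or $\chi\in Ky^2$, by local nilpotence. It is defined on all families when $\deg\chi<2$, by convergence in degree.

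Any convergent product of these maps, for one index $i$, has the form
$$U+\epsilon_iU'\longmapsto U+\epsilon_i\sigma_i(U'+\partial_iU).\tag{11}$$
Here $\sigma$ is a $K$-linear canonical substitution in $v$ that preserves the degree filtration. The map $\partial$ is a derivation of $K$ with values in series of degree at most two, applied to coefficients.

Maps of the first kind realize all of $SL_2(K)$, so we use them to make $h$ a multiple of $t$. A term $\psi$ of $F_i$ with nonzero weight and degree $l<n$ can then be removed by solving $X_f\chi=-\psi$. The solution has degree $l-n+2<2$, and all other changes to $F_i$ have degree below $l$. Iteration makes $F_i$ a series in $t_i$.

Apply this same transformation to particles $1,2,3$, in that order. Denote the resulting objects by tildes, and from now on define $\mathcal L_f,\mathcal L_g$ using the new families. Identities (2)–(4) still hold. The linear part of $\sigma$ identifies the leading forms and the operators $X_f,X_g$ with the old ones. It also identifies $M$ with the span of the monomials of nonzero weight.

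On functions of weight $(p_i)$, the operators $X_f$ and $X_g$ are, up to fixed nonzero scalars, multiplication by
$$\sum_i p_it_i^{a-1}\qquad\text{and}\qquad\sum_i p_it_i^{b-1}.\tag{12}$$
Note that $a>b\ge2$.

The one-particle identity $\mathcal L_f\tilde G_1=[\tilde F_1,G]$ shows that $\tilde G_1$ also has weight zero. Thus $\mathcal L_f,\mathcal L_g$ preserve all weights. In every weight other than $(0,0)$, equation (4) reads
$$(\mathcal L_g-c)\tilde\Phi=\mathcal L_f\tilde\Gamma.\tag{13}$$

On weights $(p,0)$ and $(0,p)$ with $p\ne0$, the operator $\mathcal L_f$ is invertible by (12). The map $\exp\operatorname{ad}(\epsilon_i\epsilon_jU)$ adds $\mathcal L_fU$ to $\tilde F_{ij}$. We use it to remove these weights from each $\tilde F_{ij}$. By (13), they disappear from $\tilde G_{ij}$ too. The other two-particle weights are unchanged.

The resulting $\tilde F_{ij}$, for $i<j$, are one function evaluated at $(v_i,v_j)$. The same is true of the $\tilde G_{ij}$.

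**Step 2: the poles are unchanged.** In weights $(p,q)$ with $pq\neq0$, formula (11) gives
$$\tilde\Phi=\sigma_1\sigma_2(\Phi+\partial_1f_2),\qquad \tilde\Gamma=\sigma_1\sigma_2\bigl(\Gamma+\partial_1g_2+(\partial_1\lambda)f_2\bigr).$$
The additional terms produced by $\partial_2$ have weight zero in $v_1$.

The series $\sigma f$ differs from a series in $t$ by terms of degree at most two. Hence the nonzero-weight part of an element of $\sigma\mathcal N_{\le l}$ has degree at most $l-n+2$. By (8), the mixed terms contribute degrees below $n+\tau$ and $e+\tau$ respectively. The terms $\Phi^{\mathcal N}$, $\Gamma^{\mathcal N}$ and $(\partial_1\lambda)f_2$ contribute degree at most $4<e+\tau$.

In these weights, $\tilde\Phi$ and $\tilde\Gamma$ therefore have degrees at most $n+\tau$ and $e+\tau$. Their parts of those degrees are
$$\Phi^*=\bar\Phi+f'_2\eta,\qquad\Gamma^*=\bar\Gamma+g'_2\eta.$$
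Here $\eta=0$ if $\tau>2$. If $\tau=2$, then $\eta\in M\otimes M$ is the degree-four part of $\partial_1h_2$.

Equation (13) gives $X_g\Phi^*=X_f\Gamma^*$, that is, $X_2\theta_1=X_1(\theta_2+\eta)$. Put $S=X_1^{-1}\theta_1$. Then
$$\Phi^*=X_fS,\qquad\Gamma^*=X_gS.$$
It suffices to show that each of the finitely many weight components $S_{pq}$ is a Laurent polynomial.

If $S_{pq}$ has a pole on $t_1=\zeta t_2$, then (12) forces
$$p\zeta^{a-1}+q=p\zeta^{b-1}+q=0.\tag{14}$$
In particular $|p|=|q|$. Suppose such a component exists, and choose $(p,q,\zeta)$ with $|p|$ maximal.

**Step 3: the three-particle equation.** Take $I=\{1,2,3\}$ in (1), in weight $\gamma=(p,p,2q)$. Terms such as $[\tilde F_{ij},\tilde G_k]$ do not occur, because they have weight zero in $v_k$.

Let $\Phi_3,\Gamma_3$ be the weight-$\gamma$ parts of $\tilde F_{123}$ and $\tilde G_{123}-\lambda\tilde F_{123}$. We obtain
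$$(\mathcal L_g-c)\Phi_3-\mathcal L_f\Gamma_3+R=0,\qquad R=\Bigl(\sum_{i,j,k\ \rm distinct}\{\tilde\Phi_{ij},\tilde\Gamma_{ik}\}_i\Bigr)_\gamma.\tag{15}$$
Pairs of subscripts are unordered. The terms $\lambda\{\tilde F_{ij},\tilde F_{ik}\}_i$ have cancelled by antisymmetry.

By Step 1, every factor contributing to $R$ has nonzero weight in both its variables. By Step 2, $\deg R\le n+e+2\tau-2$. The part $R^*$ of that degree is obtained by substituting $\Phi^*,\Gamma^*$.

In weight $\gamma$, the two polynomials (12) are coprime. Indeed, the first defines a smooth plane curve and has larger degree than the second.

Suppose $l=\max(\deg\Phi_3-n,\deg\Gamma_3-e)$ exceeds $2\tau$. By (15) and coprimality, the parts of $\Phi_3,\Gamma_3$ of degrees $n+l,e+l$ are $X_fZ,X_gZ$ for some Laurent polynomial $Z$. Subtracting $\mathcal L_fZ,\mathcal L_gZ$ preserves (15), by (2), and lowers $l$.

After finitely many steps $l\le2\tau$. Then (15) expresses $R^*$ as $X_fU+X_gU'$, with $U,U'$ Laurent polynomials of weight $\gamma$. By (14),
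$$R^*=0\quad\text{wherever }(t_1,t_2,t_3)=(\zeta,\zeta,1).\tag{16}$$

**Step 4: evaluation.** The function $R^*$ is a sum of terms
$$B=\{X_fS',X_gS''\}_i+\{X_fS'',X_gS'\}_i.$$
Here $S',S''$ are weight components of $S$ on the pairs $\{i,j\}$ and $\{i,k\}$, with weights adding to $\gamma$. Since $X_f,X_g$ are commuting derivations of $\{\,,\}_i$,
$$B=X_f\{S',X_gS''\}_i+X_g\{X_fS'',S'\}_i.$$
So $B$ vanishes on the locus in (16) whenever $S'$ is a Laurent polynomial. By symmetry, the same holds for $S''$.

If both have poles, all their weights have absolute value at most $|p|$. To produce weight $2q$ in $v_3$, we must have $i=3$, with $S',S''$ equal to $S_{pq}(v_1,v_3)$ and $S_{pq}(v_2,v_3)$.

Set $v_1=v_2$, with $t_1=\zeta$. By (12) and (14), $\Phi^*_{pq}=\varrho(t_3)\Gamma^*_{pq}$, where $\varrho$ is a nonzero multiple of
$$\frac{t_3^{a-1}-1}{t_3^{b-1}-1}.$$
At $t_3=1$ we get
$$R^*=2\{\Phi^*_{pq},\Gamma^*_{pq}\}_3=-2q\,\varrho'(1)\,(\Gamma^*_{pq})^2.$$

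Now $\varrho'(1)/\varrho(1)=(a-b)/2\neq0$. Also $\Gamma^*_{pq}\neq0$ there, because $S_{pq}$ has a pole while its multiplier (12) has only a simple zero. This contradicts (16).

Proposition 4 and Theorem C are proved. ∎

## 3. Proof of Theorem A

Let $\mathcal U_N$ be the algebra of $B_N$-invariant polynomials in the $x_i,D_i$, restricted to invariants and filtered by total degree. By the PBW theorem [EG], its graded algebra is $\mathbb C[x,y]^{B_N}$. Commutators lower degree by two and induce, up to sign, the canonical Poisson bracket.

The Poisson map
$$S(\mathfrak g)\to\mathbb C[x,y]^{B_N},\qquad\rho(\xi)\mapsto\sum_i\xi(x_i,y_i),$$
is surjective. It is injective on polynomials of degree at most $N$ in the generators, by triangularity with respect to monomial symmetric functions. Hence it is bijective in total degree at most $2N$.

Thus the ordered monomials in
$$T_{ab}=\sum_i x_i^aD_i^b\qquad(a+b=2,4,\dots)$$
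span $\mathcal U_N$, and those of degree at most $2N$ are independent.

We need the stable version of $\mathcal U_N$, a deformed double current algebra (see [EKR]). Here is a direct construction.

**The stable algebra.** We claim that a product of the $T_{ab}$ can be written as a combination of ordered monomials of no larger degree, with coefficients polynomial in $N$, by an identity valid for every $N$.

Consider sums of a fixed word in the $x_i,D_i$ and reflections, taken over $k$ distinct indices and placed between symmetrizers. Products of the $T_{ab}$ are combinations of such sums. The following rules apply.

- Reflections can be moved out of the word and absorbed. The sum then vanishes unless each index occurs an even number of times.
- Swapping two adjacent letters changes the sum by sums of lower degree, with coefficients independent of $N$.
- An unused index contributes the factor $N-k+1$.
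- A sum whose letters are grouped by index, with each $x_i$ before $D_i$, differs from a product of $k$ of the $T_{ab}$ by sums over fewer indices.

Induction on the degree, and then on $k$, proves the claim.

Any finite set of ordered monomials is independent for large $N$. So associativity, and the formulas for the leading product and bracket, hold identically in $N$. Evaluating the structure constants at our given $N$ defines a filtered algebra $\mathcal U$ with $\operatorname{gr}\mathcal U=S(\mathfrak g)$. It has a surjection $\mathcal U\to\mathcal U_N$ that is bijective in degree at most $2N$.

**Lifting the charges.** We may assume $r,s\ge1$. The charges $P,Q$ have degrees $2r,2s\le2N$, so they lift to $\mathcal U$. The commutator of the lifts has degree at most $2(r+s-1)\le2N$, so it vanishes.

Charges commute with $T_{20},T_{11},T_{02}$, and the same degree argument shows that the lifts do too. Finally, $H$ is a polynomial in these three elements with symbol $C$ [FH, §II]. Lift it by the same polynomial.

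The three lifts generate a commutative algebra $\mathcal A\subset\mathcal U$. The algebra $\operatorname{gr}\mathcal A\subset S(\mathfrak g)^{SL_2}$ is Poisson commutative and contains $C$. By Theorem C, it has transcendence degree at most two.

Every element of $\operatorname{gr}\mathcal A$ involves only the finitely many variables that occur in a transcendence basis. Restrict to an affine plane on which that basis stays algebraically independent. This restriction is injective on $\operatorname{gr}\mathcal A$, since $\operatorname{gr}\mathcal A$ is a domain algebraic over the basis. Hence
$$\dim\mathcal A_{\le l}=O(l^2).$$
Three algebraically independent generators would give cubic growth. So the lifts satisfy a polynomial relation, and $P,Q,H$ satisfy the same relation.

For $D_N$, use the $B_N$ Dunkl operators with zero multiplicity on the short roots. A $D_N$-invariant polynomial in $x,y$ of total degree below $N$ is $B_N$-invariant. By induction on order, a $D_N$-charge of order below $N/2$ is, as a differential operator, a $B_N$-charge. The result follows. ∎

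## 4. Proof of Theorem B

The $R_{ij}$ are skew-adjoint for the weighted inner product on the sphere. Indeed, $x_i$ and $D_i$ are adjoint for Dunkl's algebraic pairing, which is proportional to that inner product on each space of harmonics [DX, Theorem 5.2.4].

Work with charges having real coefficients. Taking the adjoint multiplies a symbol of order $l$ by $(-1)^l$. We obtain two facts.

1. Every real invariant symbol of even order has a self-adjoint lift.
2. The commutator of two such lifts is zero or has odd order.

We will choose Poisson-commuting symbols and then cancel the few possible odd-order terms in the commutator of their lifts.

Put
$$J=(L_{23}+L_{14},\,L_{31}+L_{24},\,L_{12}+L_{34}),$$
and define $J'$ with minus signs. These are two commuting copies of $\mathfrak{so}_3$. Their only relation is $|J|^2=|J'|^2$, and this common value is the symbol $C$ of $H$. In this section, degree means degree in $J,J'$.

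The reflection $x_4\mapsto-x_4$ exchanges $J$ and $J'$. In standard coordinates, the action of $W$ is generated by this exchange and the following groups [CS, Chapter 4].

- **$B_4$:** even sign changes of $J$ and of $J'$ independently, and the octahedral rotation group acting diagonally.
- **$F_4$:** the same, together with cyclic permutations of $J$ alone.
- **$H_4$:** the icosahedral rotation group acting on each vector independently.

### The case $H_4$

Let $z,\eta$ be the basic icosahedral invariants of $J$, of degrees $6,10$. Primes denote the same functions of $J'$. The first invariant of $J$ of odd degree is the Jacobian of $C,z,\eta$. It has degree $15$ and is proportional to $\{z,\eta\}$.

Take self-adjoint lifts $P,Q$ of $z+z'$ and $zz'$. Their symbols commute, so $[P,Q]$ has order at most $15$. The only odd $W$-invariant of degree at most $15$, up to scale, is
$$\{z,\eta\}+\{z',\eta'\}=\{z+z',\eta+\eta'\}.$$
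Adding to $Q$ a suitable multiple of a self-adjoint lift of $\eta+\eta'$ cancels this term. Then $[P,Q]=0$.

### The cases $F_4$ and $B_4$

With $\omega=e^{2\pi i/3}$, now put
$$z=J_1J_2J_3,\qquad p=J_1^2+\omega J_2^2+\omega^2J_3^2,\qquad \bar p=J_1^2+\omega^2J_2^2+\omega J_3^2.$$
Direct calculation gives, for a constant $\nu\ne0$,
$$27z^2=C^3-3Cp\bar p+p^3+\bar p^3,\tag{17}$$
$$\{z,p\}=\nu(\bar p^2-Cp),\qquad\{z,\bar p\}=-\nu(p^2-C\bar p).\tag{18}$$
Set
$$u=z-z',\quad w=z+z',\quad Y=p\bar p+p'\bar p',\quad I=p\bar p'+\bar pp',\quad\Lambda=p\bar p'-\bar pp'.$$

The invariants of the even sign changes are free over $\mathbb C[C,p,\bar p,p',\bar p']$, with basis $1,z,z',zz'$. An odd $B_4$-invariant is therefore $z\varphi+z'\varphi'$, where $\varphi'$ is obtained from $\varphi$ by the exchange. The coefficient $\varphi$ is invariant under the diagonal cyclic permutation and changes sign under the interchange of barred and unbarred variables.

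For invariants of degree at most nine, $\varphi$ thus lies in the span of
$$\Lambda,\qquad C\Lambda,\qquad p^k(p')^{3-k}-\bar p^{\,k}(\bar p')^{3-k}\quad(0\le k\le3).\tag{19}$$
For $F_4$, only the cubics with $k=0,3$ are allowed.

Take self-adjoint lifts $P,Q$ of $u^2,w^2$. Their symbols commute, so $[P,Q]$ has order at most nine.

Add self-adjoint lifts of real combinations of $Y,I$ to $P$ and $Q$. This changes the coefficient $\varphi$ of the order-nine symbol of $[P,Q]$ by an arbitrary real combination of $\{z\pm z',Y\}$ and $\{z\pm z',I\}$. By (18),
$$\{z,Y\}=\nu(\bar p^3-p^3),\qquad\{z,I\}=\nu(\bar p^2\bar p'-p^2p'-C\Lambda),$$
and similarly for $z'$. So we can cancel all four cubics in (19).

For $F_4$, the corrections by $Y$ suffice, and they are $F_4$-invariant. No odd symbol remains, so $[P,Q]=0$.

For $B_4$, either $[P,Q]=0$, or its principal symbol is a nonzero multiple of $C^ju\Lambda$ with $j\in\{0,1\}$. We exclude the second possibility by the mechanism behind the noncommutative residue.

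Consider formal pseudodifferential operators whose homogeneous terms are rational in $x,y$. Every nonzero such operator is invertible. By the composition formula and integration by parts, each homogeneous term of a commutator is a sum of partial derivatives of rational functions.

The Euler operator $\mathcal E=\sum x_i\partial_i$ commutes with all charges. Taking the leading symbol of
$$\bigl[(Q-H^3)^{-1}P^{-1}H^{4-j}\mathcal E^{-1},\,P\bigr]$$
would therefore show that the rational 8-form
$$\Xi=\frac{C^4\Lambda\,d^4x\,d^4y}{(x\cdot y)\,u\,(w^2-C^3)^2}$$
is exact.

Put $r=|x|$ and $\ell=\sqrt C$. Let $\vartheta=e^{i\psi}$, where $\psi$ is the angle of $x$ in the plane spanned by $x,y$, measured from an algebraic local section over the space of planes. The Liouville volume is, up to a nonzero constant,
$$\frac{dr}{r}\wedge d(x\cdot y)\wedge d\ell\wedge\frac{d\vartheta}{\vartheta}\wedge\frac{dz\wedge dp}{\{z,p\}}\wedge\frac{dz'\wedge dp'}{\{z',p'\}}.$$
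The last two factors are the symplectic forms on the spheres $|J|=|J'|=\ell$.

We compute an iterated residue of $\Xi$.

1. Take residues at $r=0$, $x\cdot y=0$ and $\vartheta=0$. Each equals $1$.
2. By (17), there are branches at infinity with $\bar p\sim-\varepsilon p$ and $\bar p'\sim-\varepsilon'p'$, for any cube roots of unity $\varepsilon,\varepsilon'$. Choose $\varepsilon\ne\varepsilon'$. By (18), the double residue of $\Lambda\,dp\,dp'/(\{z,p\}\{z',p'\})$ there is a nonzero constant times $\varepsilon-\varepsilon'$.
3. What remains is a nonzero multiple of $\ell^8\,d\ell\,du\,dw/\bigl(u(w^2-\ell^6)^2\bigr)$. Its successive residues at $u=0$, $w=\ell^3$ and $\ell=0$ give $-1/4$.

So $\Xi$ has a nonzero iterated residue. An exact rational form has none. Indeed, the residue is an integral over a torus with successively much smaller radii, and such a torus avoids any prescribed hypersurface. A finite cover of the torus therefore lifts to $(x,y)$-space away from the poles of a primitive, and Stokes' theorem applies.

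This contradiction proves that $[P,Q]=0$ for $B_4$.

The case $D_4$ follows by setting the short-root multiplicity of $B_4$ to zero. In every case the symbols of $H,P,Q$ are algebraically independent, because $C,z,z'$ are. So the three charges form a complete set. ∎
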